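\documentclass[12pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\barA}{\bar{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{titlepage}
\begin{center}
\phantom{ }\vspace{2cm}

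{\bf\Large Subalgebras for entwinement}
\vspace{2cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Entwinement measures the entanglement of internal, gauged degrees of freedom in symmetric product orbifolds, and is dual to the length of winding geodesics in quotients of ${\rm AdS}_3$. Its gauge-invariant reduced density matrix is associated with a linear subspace of operators. In this paper, we determine when a subalgebra can replace this subspace. Using one oscillator on each long string as a reference frame, we construct state-independent, gauge-invariant factors whose entropy is exactly entwinement, for every subset of the degrees of freedom and every state below the lattice scale. We then prove that a restriction on the states is unavoidable. Even allowing an arbitrary area operator, a fixed subalgebra reproduces the entropy of a subset on all pure states, up to a bounded error, if and only if the residual gauge group preserves the bi-partition. For winding intervals, the error on suitable $r$-dimensional subspaces is at least $\frac16\log r-\log4$. A corresponding obstruction holds in the continuum, for von Neumann algebras of any type.
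\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

The Ryu--Takayanagi formula \cite{RT} expresses the entanglement entropy of a boundary region as the area of a minimal bulk surface. Already in three dimensions, minimal surfaces miss part of the geometry. Two boundary points of the conical defect ${\rm AdS}_3/\mathbb{Z}_n$ are joined by $n$ geodesics, and the vicinity of the defect is reached only by non-minimal ones. The field theory counterpart of their length was named \emph{entwinement} in \cite{BCCB}. In the symmetric product orbifold, the defect corresponds to $N/n$ long strings of length $n$, and entwinement is the entropy of an interval on each of them. Such an interval contains only some of the fields at a given point in space, and the gauge group mixes it with its complement.

The original definition dealt with this by lifting the gauge constraints. Gauge-invariant formulations were later given in terms of replica twist fields \cite{BBCDG}, density matrices \cite{BCDS} and projective measurements \cite{EG}. Craps, De Clerck and Vilar L\'opez \cite{CDV} constructed, in a lattice model, a gauge-invariant reduced density matrix $\rho_S$ whose von Neumann entropy is entwinement. Thermal states and bulk quantum corrections are treated in \cite{G,GH}.

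These formulations leave a conceptual gap. The entropy of a subsystem in a gauge theory is normally the entropy of a subalgebra of observables, possibly supplemented by the expectation value of an edge or area operator \cite{Donnelly,CHR,ST,HarlowRT}. The operators described by $\rho_S$, however, form only a linear subspace, and $\rho_S$ is neither an operator on the physical Hilbert space nor a state on one of its tensor factors. Lin \cite{Lin} conjectured that entwinement is nevertheless the entropy of a gauge-invariant subalgebra, and proposed a state-dependent recipe for it. That recipe fails for three spins \cite{CDV}, and the linear subspace has since been regarded as the appropriate structure \cite{CDV,GH}. The failure of one recipe does not decide whether some other subalgebra works.

In the present paper, we decide this question. The answer depends on the set of states under consideration.
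\begin{itemize}
\item \emph{Below the lattice scale, entwinement is an algebraic entanglement entropy.} We construct gauge-invariant factors, independent of the state, whose reduced density matrix is exactly $\rho_S$. The operators of \cite{CDV} are the low-energy matrix elements of these algebras.
\item \emph{On the whole Hilbert space it is not, even approximately.} We classify the subsets whose entropy agrees with an algebraic entropy plus a linear term up to a bounded error. Winding intervals are not among them. We bound the error from below, and extend the obstruction to the continuum.
\end{itemize}

The paper is organized as follows. Section~\ref{sec:setup} recalls the lattice orbifold and the two entropies that we compare. In section~\ref{sec:construction} we construct the subalgebras and relate them to earlier definitions. Section~\ref{sec:obstruction} derives the obstructions, and section~\ref{sec:discussion} discusses what remains open. Appendix~\ref{app} treats the borderline case in which the gauge group exchanges a subset with its complement.

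\section{Entwinement and algebraic entropy in lattice orbifolds}
\label{sec:setup}

\subsection{The reduced density matrix}

We use the model of \cite{CDV}: $N$ copies of a bosonic field with target space $M$, on a circle of $L$ sites with spacing $\delta=2\pi/L$. Let $\Lambda$ be the set of the $NL$ vertex variables. A twisted sector is labeled by a permutation $u\in S_N$, with $N_k$ cycles of length $k$. Each such cycle is a long string, a closed chain of $kL$ variables. Once the link variables are gauge-fixed, the residual gauge group is the centralizer of $u$,
\begin{equation}
G=\prod_k\left(S_{N_k}\ltimes\mathbb{Z}_k^{N_k}\right)~.
\label{centralizer}
\end{equation}
It translates long strings by multiples of $L$ sites and permutes strings of equal length. This action on $\Lambda$ is faithful, and defines unitaries $U_g$ on $\cK=L^2(M)^{\otimes\Lambda}$. The physical Hilbert space of the sector consists of the invariant wavefunctions,
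\begin{equation}
\cH=P\cK~,\qquad P=\frac1{|G|}\sum_{g\in G}U_g~.
\end{equation}

A nonempty proper subset $A\subset\Lambda$ gives a factorization $\cK=\cK_A\otimes\cK_{\barA}$. The symmetric basis states of \cite{CDV} correspond to $\sqrt{|G|}\,P\ket{\mathbf{x}}$. Their operators and their reduced density matrix, for a state $\rho$ on $\cH$, therefore read
\begin{equation}
\cO^{(A)}=P(\cO\otimes\one)P~,\qquad \rho_S=\Tr_{\barA}\rho~,\qquad \Tr[\rho\,\cO^{(A)}]=\Tr[\rho_S\,\cO]~,
\label{CDV}
\end{equation}
with $\cO\in B(\cK_A)$. We write $S_A(\rho)=-\Tr\rho_S\log\rho_S$ for the entwinement of $A$.

For the conical defect, $u$ has $N/n$ cycles of length $n\ge2$. We call $A$ a \emph{winding interval} if it consists of the same interval of angular size $2\pi\ell+\alpha$ on every long string, with $0\le\ell\le n-1$ and $0<\alpha<2\pi$. When each string is in its vacuum, the standard CFT formula \cite{CC} gives, in the continuum limit and up to the choice of cutoff,
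\begin{equation}
S_A=\frac{c}{3n}\log\left[\frac{2n}{\delta}\sin\frac{\alpha+2\pi\ell}{2n}\right]=\frac{\cL_\ell(\alpha)}{4nG_N}~,
\label{length}
\end{equation}
where $c$ is the total central charge and $\cL_\ell(\alpha)$ is the length of the geodesic with winding number $\ell$.\footnote{This is the normalization of \cite{GH}. Summing over the $n$ translates of the interval, as in \cite{BCCB}, gives the value $\cL_\ell/4G_N$ quoted in \cite{CDV}. None of our results depends on this factor.}

\subsection{The entropy of a subalgebra}

Algebraic entanglement entropy is defined for algebras on $\cH$ that are direct sums of type I factors \cite{CHR,HarlowRT},
\begin{equation}
\cH=\bigoplus_\lambda a_\lambda\otimes b_\lambda~,\qquad \cA=\bigoplus_\lambda B(a_\lambda)\otimes\one~.
\label{algebra}
\end{equation}
Let $J$ be the natural isometric embedding of $\cH$ in $a\otimes b$, where $a=\bigoplus_\lambda a_\lambda$ and $b=\bigoplus_\lambda b_\lambda$. The entropy $S_\cA(\rho)$ is the von Neumann entropy of $\Tr_b J\rho J^\dagger$. It includes the Shannon entropy of the center. Algebras of other types will be considered in section~\ref{sec:continuum}.

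The comparison with $S_A$ is familiar when $G$ maps $A$ to itself \cite{Donnelly,ST}. Decompose $\cK_A=\bigoplus_\lambda v_\lambda\otimes a_\lambda$ and $\cK_{\barA}=\bigoplus_\lambda v_\lambda^*\otimes b_\lambda$, with $v_\lambda$ the irreducible representations of $G$. Then $\cH$ has the form \eqref{algebra}, and $\rho_S$ is maximally mixed on each $v_\lambda$. Hence, for every state,
\begin{equation}
S_A(\rho)=S_\cA(\rho)+\Tr[\rho\,\hat\cL]~,
\label{area}
\end{equation}
where $\hat\cL$ equals $\log\dim v_\lambda$ on the block $\lambda$. Our question is whether a relation of the form \eqref{area} can hold when $G$ does not preserve $A$.

\section{Entwinement as the entropy of a gauge-invariant subalgebra}
\label{sec:construction}

\subsection{A reference frame made of oscillators}

Our approach is to let the theory supply its own reference frame for $G$, using modes that are empty in the states of interest. We first take $M=\mathbb{R}^D$ and the quadratic Hamiltonian
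\begin{equation}
H=\sum_{\rm strings}\ \sum_{i=1}^{kL}\frac\delta2\left[\Pi_i^2+\frac{(X_{i+1}-X_i)^2}{\delta^2}+\mu^2X_i^2\right]~,
\label{H}
\end{equation}
with $[X_i,\Pi_i]=i/\delta$ for each component, $\mu\ge0$ and $L\ge2$. Let $E_0$ be the bottom of its spectrum, and define
\begin{equation}
\Omega_*=\frac2\delta\cos\frac{\pi}{2L}~.
\end{equation}

\begin{result}\label{res1}
In every twisted sector there is a unitary $V:\cK\to\cH$ that acts as the identity on a subspace $\cC\subset\cH$ containing all physical states with energy below $E_0+\Omega_*$. For every subset $A$,
\begin{equation}
\cA_A=V\big(B(\cK_A)\otimes\one\big)V^\dagger
\label{AA}
\end{equation}
is a type I factor on the physical Hilbert space. For every pure or mixed state supported on $\cC$, its reduced density matrix is $\rho_S$, so that $S_{\cA_A}=S_A$.
\end{result}

On each string of length $k$, we select one normal mode of the first target space coordinate. Its momentum $p_k$ is chosen to satisfy $p_k\equiv1 \pmod k$ and $|p_k-kL/2|\le k/2$. The frequency then obeys
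\begin{equation}
\Omega_k=\left(\mu^2+\frac4{\delta^2}\sin^2\frac{\pi p_k}{kL}\right)^{1/2}\ge\Omega_*~.
\end{equation}
Let $\cF$ be the Fock space of the selected modes, and $\cR$ the Hilbert space of all other modes. We have
\begin{equation}
\cK=\cF\otimes\cR~,\qquad U_g=U_g^\cF\otimes U_g^\cR~,\qquad H=E_0+H_\cF+H_\cR~,
\end{equation}
where $U_g^\cF$ fixes the Fock vacuum $\ket0$, and $H_\cF,H_\cR\ge0$ commute with $G$. We define
\begin{equation}
\cC=\ket0\otimes\cR^G~,
\end{equation}
with $\cR^G$ the invariant subspace of $\cR$. Since one quantum in $\cF$ costs at least $\Omega_*$, the space $\cC$ contains all physical states below $E_0+\Omega_*$.

The Fock space $\cF$ is spanned by polynomials in the creation operators $z_1,z_2,\dots$, one for each string. Translating a string by $L$ sites multiplies its $z$ by a primitive $k$-th root of unity, and the remaining generators of \eqref{centralizer} transpose two of the $z$'s. The centralizer therefore acts as a \emph{complex reflection group}. For such groups, Chevalley's theorem \cite{Chevalley,LT} provides an isomorphism of graded representations
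\begin{equation}
\mathbb{C}[z]\cong\mathbb{C}[z]^G\otimes\mathbb{C}[z]_G~.
\label{Chevalley}
\end{equation}
Here $\mathbb{C}[z]_G$, the quotient by the ideal generated by invariants of positive degree, carries the regular representation. We apply this to each factor of \eqref{centralizer}. The invariants of the $k$-th factor are the symmetric polynomials in the $z^k$, which are freely generated in degrees $k,2k,\dots,N_kk$.

Each graded piece is a finite-dimensional unitary representation, so the isomorphism can be taken to be unitary. It gives
\begin{equation}
\cF=\cI\otimes\ell^2(G)~,\qquad H_\cF=\sum_k\sum_{j=1}^{N_k}jk\,\Omega_k\,\hat n_{k,j}+\Gamma~.
\label{frame}
\end{equation}
The first factor $\cI$ is a Fock space of gauge-invariant oscillators with number operators $\hat n_{k,j}$. The group acts on the second factor by left translations, which commute with its Hamiltonian $\Gamma$. The kernel of $\Gamma$ consists of the constant polynomials. It is thus spanned by the only invariant vector, $\ket+=|G|^{-1/2}\sum_g\ket g$, and we may choose phases such that
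\begin{equation}
\ket0=\ket0_\cI\otimes\ket+~,\qquad \Gamma\ge\Omega_*\big(\one-\ket+\!\bra+\big)~.
\label{gap}
\end{equation}
In other words, $\cF$ contains an ideal reference frame for $G$, whose ground state is the uniform superposition of all orientations.

We can now solve the gauge constraint. A vector $\sum_g\ket g\otimes\phi_g$ is invariant precisely when $\phi_g=U^\cR_g\phi_e$. Hence
\begin{equation}
\cT\phi=\frac1{\sqrt{|G|}}\sum_g\ket g\otimes U_g^\cR\phi
\label{T}
\end{equation}
is a unitary from $\cR$ onto $(\ell^2(G)\otimes\cR)^G$. The spaces $\cF$ and $\cI$ have the same number of oscillators, so matching occupation numbers defines a unitary $w:\cF\to\cI$. We set
\begin{equation}
V=w\otimes\cT~:\quad\cF\otimes\cR\ \longrightarrow\ \cI\otimes\big(\ell^2(G)\otimes\cR\big)^G=\cH~.
\end{equation}
For $\phi\in\cR^G$ we have $\cT\phi=\ket+\otimes\phi$, and \eqref{gap} gives $V(\ket0\otimes\phi)=\ket0\otimes\phi$. Thus $V$ and $V^\dagger$ both fix $\cC$, and
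\begin{equation}
\braket{\psi'|V(\cO\otimes\one)V^\dagger|\psi}=\braket{\psi'|\cO^{(A)}|\psi}\qquad\text{for all }\psi,\psi'\in\cC~.
\label{match}
\end{equation}
By \eqref{CDV}, a state supported on $\cC$ assigns the expectation value $\Tr[\rho_S\cO]$ to the element $V(\cO\otimes\one)V^\dagger$ of $\cA_A$. This proves Result~\ref{res1}.

Since $V$ does not depend on $A$, nested subsets have nested algebras, and the commutant of $\cA_A$ is $\cA_{\barA}$. Since $\cC$ is preserved by time evolution, the equality of entropies holds at all times.

The dynamics in the new variables is also explicit. As $\Gamma$ commutes with left translations, it is a combination $\sum_hc_hR_h$ of the right translations $R_h\ket g=\ket{gh^{-1}}$. From \eqref{T} one finds $R_h\cT=\cT U_h^\cR$, and therefore
\begin{equation}
V^\dagger HV=E_0+H_\cR+\sum_{k,j}jk\,\Omega_k\,\hat n_{k,j}+\sum_hc_hU_h^\cR~.
\label{penalty}
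\end{equation}
By \eqref{gap}, the last term vanishes on $\cR^G$ and is at least $\Omega_*$ on its orthogonal complement. The gauge theory is thus unitarily equivalent to the ungauged theory, with stiffer frame oscillators and an energy penalty for charge.

As an example, take a single string of length $n$, and let $\phi_q\in\cR$ have $\mathbb{Z}_n$ charge $-q$, with $0\le q<n$. Up to phases, $V(\ket j\otimes\phi_q)=\ket{nj+q}\otimes\phi_q$. The charge is screened by $q$ quanta of the selected mode.

\subsubsection*{Other seed theories and several sectors}

The derivation only used that the selected oscillators decouple, so the other target space directions may interact. For a completely general seed, the algebras still exist by a counting argument. If $\cC\subset\cH$ is any closed subspace of infinite codimension, then $\cK\ominus\cC$ and $\cH\ominus\cC$ are isomorphic. The identity on $\cC$ therefore extends to a unitary $V$, and \eqref{match} follows. This covers every bounded energy window of a lattice theory with compact target space. What the oscillator construction adds to this elementary observation is an explicit $V$, and the Hamiltonian \eqref{penalty}.

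For states spread over several twisted sectors, one chooses a subset $A_u$ in each and takes the direct sum of the algebras \eqref{AA}. The resulting entropy is the average entwinement plus the Shannon entropy of the sector label.

\subsection{Relation to earlier definitions}

\subsubsection*{The linear subspace and the D1/D5 orbifold}

Equation \eqref{match} shows that the operators $\cO^{(A)}$ are the restrictions to $\cC$ of the elements of an algebra. They fail to close because intermediate states outside $\cC$ have been dropped. These states are needed. Let $\Pi_\cC$ project on $\cC$, and let $\pi$ be any $*$-representation of $B(\cK_A)$ on $\cH$ with the matrix elements \eqref{match}. For $\psi\in\cC$, using $\Pi_\cC\le P$,
\begin{equation}
\|(\one-\Pi_\cC)\pi(\cO)\psi\|^2=\|\cO\psi\|^2-\|\Pi_\cC\cO\psi\|^2\ge\|(\one-P)\cO\psi\|^2~.
\end{equation}
Any such realization must therefore send a weight at least equal to the charged part of $\cO\psi$ out of the energy window.

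The construction also applies directly to a continuum seed with a $U(1)$ current, such as the $T^4$ sigma model. One selects the current modes with mode number $p_k\equiv1\pmod k$, which can be arbitrarily large, and conjugates the algebra of the intervals by $V$. Every state of bounded energy lies in $\cC$ once the $p_k$ are large enough. Since the operators $V\cO V^\dagger$ are uniformly bounded, \eqref{match} implies that they converge weakly to $P\cO P$. The linear subspace of \cite{BCDS,EG,CDV} is thus a weak limit of subalgebras.

\subsubsection*{Lin's conjecture}

The conjecture of \cite{Lin}, as summarized in appendix~A of \cite{CDV}, asks for a density matrix that belongs to a gauge-invariant subalgebra, computes the expectation values of that subalgebra, and has entwinement as its entropy. The operator $V(\rho_S\otimes\one)V^\dagger$ has all three properties, with respect to the trace of the factor $\cA_A$. In particular, the length \eqref{length} is an algebraic entanglement entropy. Moreover, one algebra serves for all states in $\cC$. This is compatible with the counterexample of \cite{CDV}, which concerns a particular recipe for the algebra.

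\subsubsection*{Reference frames and emergent gauge fields}

An operator $\cO$ on $\cR$ is mapped by $V$ to $\sum_g\ket g\!\bra g\otimes U_g^\cR\cO U_g^{\cR\dagger}$. This relational dressing and the map \eqref{T} are standard for ideal quantum reference frames \cite{QRF}, and entropies of relational subalgebras were studied in \cite{HKM,AHS}. The idea that heavy charges restore factorization, and so give physical meaning to the extended Hilbert space, is due to \cite{HarlowWGC}; see also \cite{LR}. The structure of a many-body Hilbert space as a finitely generated module over symmetric polynomials was exploited in \cite{Sunko}. The new point here is that the orbifold already contains an exact frame for the whole centralizer. No degrees of freedom are added, and the agreement with $\rho_S$ involves neither an approximation nor an additive constant.

\section{No subalgebra describes all states}
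\label{sec:obstruction}

One might hope that a better choice of algebra would remove the restriction to $\cC$, perhaps at the price of an area operator and a bounded error. We now show that it cannot. The mechanism is as follows. A sufficiently high excitation of a physical state lies in $A$ with a probability fixed by the gauge group, typically strictly between zero and one. For a subalgebra, the analogous alternative is described by a projection \emph{on the physical Hilbert space}, whose eigenvalues are zero and one. We will read off both quantities from the growth of entropies.

\subsection{Entropy differences and sequences of states}
\label{sec:tools}

On a small enough set of states, any entropy can be imitated by a linear operator \cite{ADS}. We therefore use combinations in which linear terms cancel. For normal states $\omega_1,\dots,\omega_r$ on a von Neumann algebra, with average $\bar\omega$, the Holevo quantity is
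\begin{equation}
\chi(\omega)=\frac1r\sum_iS(\omega_i\|\bar\omega)~,
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy. When the entropies are finite, it equals $S(\bar\omega)-\frac1r\sum_iS(\omega_i)$.

We need three standard facts \cite{OP}. Relative entropy decreases under measurements. It satisfies $S(\omega\|\sigma)\le\log C$ if $\omega\le C\sigma$. Finally, for a mixture $\bar\omega=\sum_it_i\omega_i$, Donald's identity reads
\begin{equation}
\sum_it_iS(\omega_i\|\sigma)=\sum_it_iS(\omega_i\|\bar\omega)+S(\bar\omega\|\sigma)~.
\label{Donald}
\end{equation}
Thus $0\le\chi\le\log r$, and $\chi\le\log C$ if all $\omega_i\le C\sigma$ for one state $\sigma$.

Given two ensembles $\omega$ and $\omega'$, mix them with weights $t$ and $1-t$, and apply \eqref{Donald} to the two labels in either order. The contribution of the binary label lies between zero and the binary entropy $h_2(t)$, so
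\begin{equation}
\big|\chi(t\omega+(1-t)\omega')-t\chi(\omega)-(1-t)\chi(\omega')\big|\le h_2(t)~.
\label{mix}
\end{equation}
If $\|\omega_i-\omega_i'\|\le2\epsilon$ for all $i$, there are states $\nu_i,\nu_i'$ with $\omega_i+\epsilon\nu_i=\omega_i'+\epsilon\nu_i'$. Applying \eqref{mix} to both sides, as in \cite{AF,Shirokov}, gives the dimension-independent bound
\begin{equation}
|\chi(\omega)-\chi(\omega')|\le\epsilon\log r+2(1+\epsilon)\,h_2\!\left(\frac{\epsilon}{1+\epsilon}\right)~.
\label{cont}
\end{equation}

For pure states we use a second combination. Let $v_1,\dots,v_r$ be orthonormal vectors in a bipartite space, and let $\tilde v_l=r^{-1/2}\sum_je^{2\pi ijl/r}v_j$ be their Fourier transforms. Evaluating $\chi$ on the first tensor factor, we define
\begin{equation}
\Delta(v)=\chi(v)-\chi(\tilde v)=\frac1r\sum_lS(\tilde v_l)-\frac1r\sum_jS(v_j)~.
\label{Delta}
\end{equation}
The second form holds for finite entanglement entropies, because the two bases have the same average state. By \eqref{cont}, $\Delta$ is uniformly continuous at fixed $r$.

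To handle ever higher excitations without repeatedly passing to subsequences, we fix a free ultrafilter $\cU$ on $\mathbb{N}$. All limits in the index $j$ below are taken along $\cU$. For a separable Hilbert space $\cE$, let $\widehat\cE$ be the Hilbert space of bounded sequences $x=(x_j)$, with inner product $\lim_j\langle x_j,y_j\rangle$ and null sequences removed. Operators on $\cE$ act term by term. We call $x$ \emph{escaping} if it is orthogonal to all constant sequences.

We say that a property holds for \emph{almost all} tuples $(j_1,\dots,j_r)$ if it holds whenever the indices are chosen successively, each from a suitable set in $\cU$ that may depend on the earlier choices. Two such properties hold simultaneously for almost all tuples, and in particular for some tuple.

\subsection{Pure states on the lattice}
\label{sec:pure}

For $\Sigma\subset\Lambda$, let $q_\Sigma$ be the fraction of elements $g\in G$ for which $g\Sigma$ meets both $A$ and $\barA$. Define
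\begin{equation}
\kappa=\max_\Sigma\,\min(q_\Sigma,1-q_\Sigma)~.
\end{equation}
A bi-partition is determined by the pairs that it separates. Hence $\kappa=0$ if and only if $G$ preserves the unordered bi-partition $\{A,\barA\}$.

For a winding interval, let $\Sigma$ be a segment of one long string, and grow it one site at a time. The two endpoints of the interval differ modulo $2\pi$, so each new link coincides with an endpoint for at most one of the $n$ translations. Thus $q_\Sigma$ increases from $0$ to $1$ in steps of $1/n$, and
\begin{equation}
\kappa\ge\frac{\lfloor n/2\rfloor}{n}\ge\frac13~.
\label{kappa}
\end{equation}

\begin{result}\label{res2}
Let $\cA$ be any algebra of the form \eqref{algebra}, and let $\cD\subset\cH$ be a dense subspace on whose unit vectors $S_A$ and $S_\cA$ are finite. For every $r\ge2$, there is an $r$-dimensional subspace $W\subset\cD$ such that, for every Hermitian operator $\hat\cL$ on $W$,
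\begin{equation}
\sup_{\psi\in W,\ \|\psi\|=1}\Big|S_A(\psi)-S_\cA(\psi)-\braket{\psi|\hat\cL|\psi}\Big|\ge\frac\kappa2\log r-\log4~.
\label{nogo}
\end{equation}
\end{result}

We begin with a general bipartite space $\cE=\cE_1\otimes\cE_2$. Choose finite-rank projections $e_k$ on $\cE_1$ and $f_k$ on $\cE_2$ that increase to the identity. On $\widehat\cE$, the decreasing projections $\one-e_k$ and $\one-f_k$ have strong limits $Q_1$ and $Q_2$. These are commuting projections which annihilate constant sequences. They select the parts of a sequence that escape in the first and in the second factor. The next lemma shows that entanglement is generated only by the part that escapes in both.\footnote{The decomposition into row, column and diagonal parts used in the proof is known from the Banach space theory of Schatten classes \cite{Arazy}.}

\begin{lemma}\label{lem1}
Let $x\in\widehat\cE$ be an escaping sequence of unit vectors, and fix $r$ and $\epsilon>0$. For almost all tuples, there are orthonormal vectors $v_i$ with $\|v_i-x_{j_i}\|\le\epsilon$ and
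\begin{equation}
\big|\Delta(v)-\braket{x|Q_1Q_2|x}\log r\big|\le\log3+\epsilon~.
\end{equation}
\end{lemma}

To prove this, we may enlarge both factors to be infinite-dimensional. Fix a small $\eta>0$. Choose $k_0$ such that $e=e_{k_0}$ and $f=f_{k_0}$ satisfy $\|(e^\perp-Q_1)x\|<\eta$ and $\|(f^\perp-Q_2)x\|<\eta$, where $e^\perp=\one-e$. Then $\|(e_k-e)x\|<\eta$ and $\|(f_k-f)x\|<\eta$ for all $k\ge k_0$. Also $(e\otimes f)x=0$, since $x$ is escaping.

The reduced matrix of $(e^\perp\otimes f)x_j$ on the finite-dimensional range of $f$ has a limit $\sigma_2$. Likewise, that of $(e\otimes f^\perp)x_j$ on the range of $e$ has a limit $\sigma_1$. Setting $\theta=\|(e^\perp\otimes f^\perp)x\|^2$, we have
\begin{equation}
\Tr\sigma_1+\Tr\sigma_2+\theta=1~,\qquad \theta=\braket{x|Q_1Q_2|x}+O(\eta)~.
\end{equation}

Suppose that $k_{i-1}$ has been chosen. Take $j_i$ in the set of $\cU$ on which these three limits are attained to accuracy $\eta$, and on which $(e_{k_{i-1}}-e)x_j$, $(f_{k_{i-1}}-f)x_j$ and $(e\otimes f)x_j$ have norm below $\eta$. Then take $k_i$ so large that $e_{k_i}^\perp x_{j_i}$ and $f_{k_i}^\perp x_{j_i}$ have norm below $\eta$. Let $\cE_1^0$ and $\cE_1^i$ be the ranges of $e$ and $e_{k_i}-e_{k_{i-1}}$, and similarly for the second factor. Increasing $k_i$ if necessary, we arrange $\dim\cE_1^i\ge\dim\cE_2^0$ and $\dim\cE_2^i\ge\dim\cE_1^0$. By construction, $x_{j_i}$ is within $O(\eta)$ of a vector
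\begin{equation}
v_i=\alpha_i+\beta_i+\gamma_i~,\qquad\alpha_i\in\cE_1^i\otimes\cE_2^0~,\quad\beta_i\in\cE_1^0\otimes\cE_2^i~,\quad\gamma_i\in\cE_1^i\otimes\cE_2^i~.
\end{equation}
By Uhlmann's theorem \cite{Uhlmann}, a further change of size $O(\sqrt\eta)$ within these subspaces makes the reduced matrices of $\alpha_i$ and $\beta_i$ exactly $\sigma_2$ and $\sigma_1$. A rescaling of similar size makes $\|\gamma_i\|^2=\theta$. The $v_i$ are then orthonormal.

Write $s(y)=\|y\|^2S(y/\|y\|)$. For any unit combination $v=\alpha+\beta+\gamma$ of the $v_i$, the three parts are separated by measuring $f$ on the second factor and then $e$ on the first. The entropy of a mixture exceeds the average entropy by an amount between zero and the Shannon entropy of the weights. Applying this twice gives
\begin{equation}
0\le S(v)-s(\alpha)-s(\beta)-s(\gamma)\le\log3~.
\end{equation}
The spaces with different $i$ are orthogonal. Hence $\tilde\alpha_l$ again has reduced matrix $\sigma_2$, and $\tilde\beta_l$ has reduced matrix $\sigma_1$, so these parts cancel in \eqref{Delta}. The reduced matrix of $\tilde\gamma_l$ is block diagonal, and $s(\tilde\gamma_l)=\theta\log r+\frac1r\sum_is(\gamma_i)$. We obtain $|\Delta(v)-\theta\log r|\le\log3$, and the lemma follows for small enough $\eta$.

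We now apply the lemma to the two bipartite spaces in which $\cH$ is embedded. For $J:\cH\to a\otimes b$, choose $e_k$ and $f_k$ block diagonal in $\lambda$. They then preserve $J\cH$, and so their limits $Q_a$ and $Q_b$ preserve $J\widehat\cH$. It follows that
\begin{equation}
Q=J^\dagger Q_aQ_bJ
\end{equation}
is a \emph{projection} on $\widehat\cH$. This is the only place where we use that $\cA$ is an algebra on the physical Hilbert space.

For $\cH\subset\cK_A\otimes\cK_{\barA}$, the corresponding operator is $X=PQ_AQ_{\barA}P$. Choose $\Sigma$ with $\min(q_\Sigma,1-q_\Sigma)=\kappa$. Take mutually orthonormal one-site wavefunctions $\phi^s$ and $\phi^s_j$, for $s\in\Lambda$ and $j\in\mathbb{N}$, and set
\begin{equation}
\xi_j=\bigotimes_{s\in\Sigma}\phi_j^s\otimes\bigotimes_{s\notin\Sigma}\phi^s~.
\label{xi}
\end{equation}
Because $G$ acts faithfully on $\Lambda$, the vectors $U_g\xi_j$ at fixed $j$ are orthonormal, and $P\xi\ne0$. The $A$-factor of $U_g\xi_j$ tends weakly to zero if $g\Sigma$ meets $A$, and is constant otherwise. The same holds for $\barA$. Therefore $Q_AQ_{\barA}$ fixes $U_g\xi$ for a fraction $q_\Sigma$ of the group, and annihilates it for the rest. Using $PU_g=P$,
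\begin{equation}
XP\xi=\frac1{|G|}\sum_gPQ_AQ_{\barA}U_g\xi=q_\Sigma\,P\xi~.
\label{eigen}
\end{equation}
Since $Q$ has eigenvalues $0$ and $1$, we conclude that
\begin{equation}
\|X-Q\|\ge\frac{\|(q_\Sigma-Q)P\xi\|}{\|P\xi\|}\ge\kappa~.
\end{equation}

The operator $X-Q$ is self-adjoint and annihilates constant sequences. There is thus an escaping unit vector $x\in\widehat\cH$ with $|\braket{x|X-Q|x}|\ge\kappa-\epsilon$. Apply Lemma~\ref{lem1} to $x$ and to $Jx$, with the same tuple of indices. The vectors $x_{j_i}$ are nearly orthonormal, so they are close to an orthonormal tuple $\psi_1,\dots,\psi_r$ in $\cD$. By continuity of $\Delta$, for small enough $\epsilon$,
\begin{equation}
|\Delta(\psi)-\Delta(J\psi)|\ge\kappa\log r-2\log4~.
\end{equation}
Let $W$ be the span of the $\psi_i$. The expectation values of $\hat\cL$ have the same sum in the bases $\psi_i$ and $\tilde\psi_l$. By \eqref{Delta}, the left-hand side is therefore at most twice the supremum in \eqref{nogo}. This proves Result~\ref{res2}.

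The logarithmic growth in \eqref{nogo} is the largest possible. On any $r$-dimensional subspace, let $\sigma$ be the reduced matrix on $A$ of the maximally mixed state. Every state in the subspace has $\rho_S\le r\sigma$, and so $0\le\langle-\log\sigma\rangle-S_A\le\log r$. Even the trivial algebra thus achieves the error $\frac12\log r$, with a suitable $\hat\cL$. By \eqref{kappa}, no algebra improves on this worst-case bound by more than a factor of three at large $r$.

We also note that the proof applies to any closed subspace of $\cH$ containing the vectors $P\xi_j$. The one-site wavefunctions can be supported in an arbitrarily small ball of $M$. The obstruction therefore persists if one imposes the discrete continuity condition of \cite{CDV}.

\subsection{Mixed states and the continuum}
\label{sec:continuum}

The previous argument used the lattice and the form \eqref{algebra}. Both can be dispensed with if we compare Holevo quantities, which are finite for every von Neumann algebra. Whenever entropies exist, including the entropies of type II algebras, $\chi$ is insensitive to area operators and to state-independent divergences.

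Let $\cN$ be the algebra of the subsystem on $\cK$. We consider two settings.
\begin{itemize}
\item[(i)] On the lattice, $\cN=B(\cK_A)\otimes\one$. Let $p$ be the fraction of $G$ that maps a chosen variable $s\in\Lambda$ into $A$.
\item[(ii)] In the continuum, $\cK$ is the tensor product of the Hilbert spaces of $N/n$ long strings, and $\cN$ is the local algebra of a winding interval. We assume a bosonic seed CFT with a chiral $U(1)$ current. Let $p$ be either $\ell/n$ or $(\ell+1)/n$.
\end{itemize}
One can choose $0<p<1$ in (i) whenever $G$ does not preserve $A$, and always in (ii).

\begin{result}\label{res3}
In either setting, every von Neumann algebra $\cA$ on $\cH$ satisfies
\begin{equation}
\liminf_{r\to\infty}\ \frac1{\log r}\ \sup_{\psi_1,\dots,\psi_r}\big|\chi_\cN(\psi)-\chi_\cA(\psi)\big|\ge\min(p,1-p)~.
\end{equation}
The supremum is over unit vectors in $\cH$, or in any dense subspace of it.
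\end{result}

We first associate a projection with an arbitrary von Neumann algebra $\cN$ on a separable space $\cE$.\footnote{This is a version of the noncommutative Kadec--Pe\l czy\'nski decomposition \cite{Rand,RX}. We derive the form that we need.} Fix a faithful normal state $\tau$, and write $\omega_y$ for the functional that a vector $y$ induces on $\cN$. Let $\cB\subset\widehat\cE$ consist of the sequences with $\omega_{x_j}\le C\tau$ for some constant $C$. This is a linear space, because $\omega_{x+y}\le2\omega_x+2\omega_y$. Let $Q_\cN$ be the projection on $\cB^\perp$. We claim that $Q_\cN y=y$ if and only if there are projections $e_j\in\cN$ with
\begin{equation}
\tau(e_j)\to0~,\qquad\|e_jy_j-y_j\|\to0~.
\label{singular}
\end{equation}
If such projections exist, then $\|e_jb_j\|^2\le C\tau(e_j)\to0$ for every $b\in\cB$, and hence $y\perp\cB$.

For the converse, let the $y_j$ be unit vectors, and represent $\tau$ by a vector $\zeta\in\cE\otimes\ell^2$. The fidelity $F_j$ of $\omega_{y_j}$ and $\tau$ is the supremum of $|\langle y_j\otimes1,O'\zeta\rangle|$ over contractions $O'$ commuting with $\cN\otimes\one$, where $1$ is the first basis vector of $\ell^2$ \cite{Alberti}. The component $z$ of $O'\zeta$ along that basis vector has $\omega_z\le\tau$. Thus $y\perp\cB$ forces $F_j\to0$. The Powers--St\o rmer inequality, in the form $\|\omega_{y_j}-\tau\|\ge2-2F_j$ \cite{Araki}, then shows that the supports $e_j$ of the positive parts of $\omega_{y_j}-\tau$ satisfy \eqref{singular}.

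Since $\tau$ is faithful, $\tau(e_j)\to0$ implies $\omega(e_j)\to0$ for every fixed normal state $\omega$. It follows from \eqref{singular} that
\begin{equation}
Q_\cN x=0\quad\text{if $\omega_{x_j}$ is independent of $j$}~.
\label{regular}
\end{equation}

\begin{lemma}\label{lem2}
For every sequence of unit vectors $x\in\widehat\cE$ and every $\epsilon>0$, there is a constant $C$ such that, for every $r$ and almost all tuples,
\begin{equation}
\big|\chi_\cN(x_{j_1},\dots,x_{j_r})-\braket{x|Q_\cN|x}\log r\big|\le\epsilon\log r+C~.
\end{equation}
\end{lemma}

Write $y=Q_\cN x$, $b=x-y$ and $\theta=\|y\|^2$. By \eqref{cont}, we may change representatives so that $b_j\perp y_j$, $\|y_j\|^2=\theta$ and $\|b_j\|^2=1-\theta$. Consider the two sequences of unit vectors $x^\pm=b\pm y$, and denote their Holevo quantities by $\chi^\pm$. Take $e_j$ as in \eqref{singular}. Since $b$ lies in the closure of $\cB$, we have $\|e_jb_j\|\to0$. Almost all tuples therefore satisfy
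\begin{equation}
\|e_{j_i}x^\pm_{j_i}\|^2\ge\theta-\epsilon~,\qquad\|e_{j_l}x^\pm_{j_i}\|\le\epsilon/r\quad\text{for }l>i~.
\end{equation}
Measure $e_{j_r},e_{j_{r-1}},\dots$ in this order, and report the first positive outcome. The operator for outcome $i$ is $e_{j_i}e_{j_{i+1}}^\perp\cdots e_{j_r}^\perp$, and its action on $x^\pm_{j_i}$ differs from that of $e_{j_i}$ by at most $\epsilon$ in norm. The label $i$ is thus identified with probability at least $\theta-3\epsilon$. Monotonicity and Fano's inequality give
\begin{equation}
\chi^\pm\ge(\theta-3\epsilon)\log r-\log2~.
\label{lower}
\end{equation}

For the upper bound, note that $\frac12(\omega_{x_j^+}+\omega_{x_j^-})=\omega_{b_j}+\omega_{y_j}$. If $b\neq0$, the normalized sequence $b/\|b\|$ is within $\epsilon$ of a unit vector in $\cB$. By \eqref{Donald} and \eqref{cont}, its Holevo quantity is at most $\epsilon\log r+C'$ for almost all tuples, with $C'$ independent of $r$. That of the normalized $y$ is at most $\log r$. Two applications of \eqref{mix} now give
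\begin{equation}
\tfrac12(\chi^++\chi^-)\le(\theta+\epsilon)\log r+C'+2\log2~.
\end{equation}
Subtracting the lower bound \eqref{lower} for $\chi^-$, we find $\chi^+\le(\theta+5\epsilon)\log r+C$. Rescaling $\epsilon$ proves the lemma.

To obtain Result~\ref{res3}, we need a sequence $\xi\in\widehat\cK$ with $P\xi\ne0$, such that $Q_\cN$ fixes $U_g\xi$ for a fraction $p$ of the group and annihilates it otherwise.

In setting (i), take \eqref{xi} with $\Sigma=\{s\}$. If $gs\in A$, the projections on $\phi_j^s$ at the site $gs$ satisfy \eqref{singular}. Otherwise \eqref{regular} applies.

In setting (ii), let $\mathcal{J}(f)$ be the current smeared with a small bump $f$ on one string, and set $\xi_j=e^{ij\mathcal{J}(f)}\ket0$, where $\ket0$ is the vacuum of all the strings. We place the bump so that each of its $n$ translates lies inside or outside the interval. The number inside is $\ell$ or $\ell+1$, and both values can be arranged.
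\begin{itemize}
\item If $gf$ is supported outside, locality implies that $U_g\xi_j$ restricts to the vacuum on $\cN$. Then \eqref{regular} applies.
\item If $gf$ is supported inside, choose $h$ supported inside with $[\mathcal{J}(h),\mathcal{J}(gf)]\ne0$. In the state $U_g\xi_j$, the observable $\mathcal{J}(h)$ has fixed variance and a mean growing linearly in $j$. The spectral projections on $|\mathcal{J}(h)|>\sqrt j$ then satisfy \eqref{singular}.
\end{itemize}
The coherent state overlap $\langle\xi_j,U_g\xi_j\rangle$ equals one if $gf=f$, and tends to zero otherwise. Hence $P\xi\ne0$.

In both settings, the computation \eqref{eigen} shows that $PQ_\cN P$ has the eigenvalue $p$ on $\widehat\cH$. On the other hand, $Q_\cA$ is a projection on $\widehat\cH$. As before, there is a unit vector $x\in\widehat\cH$ with
\begin{equation}
|\braket{x|PQ_\cN P-Q_\cA|x}|\ge\min(p,1-p)-\epsilon~.
\end{equation}
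Apply Lemma~\ref{lem2} to $\cN$ and to $\cA$ with the same tuple, divide by $\log r$, and let $r\to\infty$ and then $\epsilon\to0$. This proves Result~\ref{res3}; the restriction to a dense subspace is allowed by \eqref{cont}.

Together with \eqref{area} and appendix~\ref{app}, Results~\ref{res2} and~\ref{res3} give a complete classification on the lattice. The table shows the smallest possible error in \eqref{area}, uniformly over states, when one is free to choose both $\cA$ and $\hat\cL$.
\begin{center}
\begin{tabular}{l|c|c}
Action of $G$ & Pure states & Mixed states\\\hline
preserves $A$ & zero & zero\\
preserves $\{A,\barA\}$, but not $A$ & bounded & unbounded\\
does not preserve $\{A,\barA\}$ & unbounded & unbounded
\end{tabular}
\end{center}
Winding intervals belong to the last row.

\section{Discussion}
\label{sec:discussion}

We set out to determine whether entwinement is the entropy of a gauge-invariant subalgebra. For all states below the lattice scale it is, and the matrix $\rho_S$ of \cite{CDV} becomes the reduced density matrix of a tensor factor of the physical Hilbert space. For all states at once it is not, regardless of the choice of algebra and area operator. This reconciles the expectation of \cite{Lin} with the linear subspace of \cite{BCDS,EG,CDV}: subalgebras exist for every energy window, and the linear subspace is what remains of them when the window is removed.

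Several questions are left open. The algebras $\cA_A$ depend on the choice of frame and are not localized in space, although their entropies on $\cC$ do not depend on this choice. It would be interesting to know how well one can do with a localized frame. We have determined the order of growth of the error in \eqref{nogo}, but not its optimal coefficient. Our continuum obstruction involves mixed states, and we have not proved a pure-state analogue. Finally, we have worked throughout at the orbifold point. Beyond it, twisted sectors mix, and a frame would have to follow the splitting and joining of long strings.

\appendix
\section{Bi-partitions preserved by the gauge group}
\label{app}

Suppose that every element of $G$ either preserves $A$ or exchanges it with $\barA$. An example is one strand of a single string of length two. We construct an algebra $\cA$ of the form \eqref{algebra} for which $|S_A(\psi)-S_\cA(\psi)|$ is bounded on all pure states, by a constant that depends only on $|G|$. The argument adapts Pe\l czy\'nski's decomposition method \cite{Pel}.

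View vectors of $\cK_A\otimes\cK_{\barA}$ as Hilbert--Schmidt matrices, with Schatten norms $\|\cdot\|_p$. Each $U_g$ multiplies a matrix by unitaries on both sides, and possibly transposes it. Hence $P$ is a contraction for $\|\cdot\|_\infty$. Let $\cZ=\bigoplus_{k\in\mathbb{N}}\cK$, viewed as a space of block-diagonal matrices. The entanglement entropy of a vector in $\cZ$ is its entropy for the algebra $\bigoplus_kB(\cK_A)\otimes\one$. We write $\simeq$ for a unitary equivalence that is bounded for $\|\cdot\|_\infty$ in both directions.

Choose mutually orthogonal, infinite-dimensional subspaces $\mathfrak{h}_{s,k}\subset L^2(M)$, for $s\in\Lambda$ and $k\in\mathbb{N}$. Let $\iota_k:\cK\to\bigotimes_s\mathfrak{h}_{s,k}$ be a tensor product of one-site unitaries, and define
\begin{equation}
\iota:\cZ\to\cH~,\qquad\iota(y)=\sqrt{|G|}\,P\sum_k\iota_ky_k~.
\end{equation}
The ranges of $U_g\iota_k$ are orthogonal for distinct pairs $(g,k)$, so $\iota$ is an isometry. The matrix $\sum_k\iota_ky_k$ is block diagonal, and both $\iota$ and $\iota^\dagger$ have norm at most $\sqrt{|G|}$ for $\|\cdot\|_\infty$. It follows that $\cH\simeq\cZ\oplus\cZ'$, where $\cZ'=\cH\ominus\iota\cZ$.

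Splitting even and odd $k$ gives $\cZ\simeq\cZ\oplus\cZ$. Moreover $\cZ\oplus\cH\simeq\cZ$, through the shift
\begin{equation}
(y_1,y_2,\dots;\psi)\ \longmapsto\ (\psi+P^\perp y_1,\ Py_1+P^\perp y_2,\ Py_2+P^\perp y_3,\ \dots)~.
\end{equation}
Combining these equivalences,
\begin{equation}
\cH\simeq\cZ\oplus\cZ'\simeq\cZ\oplus\cZ\oplus\cZ'\simeq\cZ\oplus\cH\simeq\cZ~.
\end{equation}
Call the resulting unitary $\Theta$, and let $C$ bound $\Theta$ and $\Theta^{-1}$ for $\|\cdot\|_\infty$. The constant depends only on $|G|$. Extend $\Theta$ to all matrices by composing with $P$, and extend $\Theta^{-1}$ by composing with the projection on block-diagonal matrices. Both extensions are contractions for $\|\cdot\|_2$, and are still bounded by $C$ for $\|\cdot\|_\infty$. Interpolation between Schatten classes \cite{Simon} gives
\begin{equation}
C^{-(1-2/p)}\|\psi\|_p\le\|\Theta\psi\|_p\le C^{1-2/p}\|\psi\|_p~,\qquad p>2~.
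\end{equation}
For a unit vector, $\log\|\psi\|_p=-\frac12(1-2/p)\,S_{p/2}(\psi)$, where $S_{p/2}$ is the R\'enyi entropy. Therefore $|S_{p/2}(\Theta\psi)-S_{p/2}(\psi)|\le2\log C$. We let $p$ decrease to $2$, and take $\cA$ to be the algebra of $\cZ$ pulled back by $\Theta$. The entropies $S_A(\psi)$ and $S_\cA(\psi)$ are then either both infinite, or differ by at most $2\log C$.

\end{document}
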